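# Traveling waves for the FPU chain: an approach without computer assistance

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arioli and Koch proved with the aid of a computer that the FPU chain has 22 types of traveling waves, each with a prescribed parity, amplitude bound, decay rate and sequence of extrema. We prove 11 of these cases at full strength by hand, using a first integral, a trace inequality and a gluing argument. The same argument gives waves with any number of bumps of arbitrary signs. The other 11 cases require a shallow extremum between two bumps of equal sign, and they are not proved here.

## 1. Introduction

A traveling wave $q_j(t)=u(j-t/\tau)$ of the chain $\ddot q_j=\phi'(q_{j+1}-q_j)-\phi'(q_j-q_{j-1})$ is determined by a solution of
$$u''=\mathcal Df(\mathcal Du),\qquad (\mathcal Du)(x)=u(x+\tfrac12)-u(x-\tfrac12),\tag{1.1}$$
where $f=\tau^2\phi'$. As in [1], we take
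$$f(v)=\mu v+v^m,\qquad m\in\{2,3\},$$
and we say that $u$ has parity $\sigma$ if $u(-x)=(-1)^\sigma u(x)$.

Solitary waves were first obtained by Friesecke and Wattis [2]. Smets and Willem [3] prescribed the speed, and unimodal profiles were constructed in [4,5]. For $\mu<0$, existence results are contained in [3] and [6]. The theorem of Arioli and Koch [1, Theorem 1.1] adds explicit amplitudes and shapes, including shapes with several bumps. Its proof, the only one we know of, verifies a contraction estimate by interval arithmetic.

In Table 1, P stands for a positive local maximum and N for a negative local minimum. The labels are those of [1].

| label | $m$ | $\bar\mu$ | $\sigma$ | $V_0$ | extrema |
|---|---|---|---|---|---|
| 1 | 2 | 1/4 | 1 | 1.0 | P |
| 3 | 3 | 0 | 1 | 1.3 | P |
| 4 | 3 | 1/2 | 1 | 0.9 | P |
| 5 | 3 | 3/4 | 1 | 0.6 | P |
| 6 | 3 | −1/4 | 1 | 1.4 | P |
| 7 | 3 | −1/2 | 1 | 1.5 | P |
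| 12 | 3 | −1/4 | 1 | 1.4 | N P N |
| 15 | 3 | −1/4 | 1 | 1.4 | P N P N P |
| 19 | 3 | −1/2 | 0 | 1.5 | N P |
| 20 | 3 | −1/2 | 0 | 1.5 | N P N P |
| 22 | 3 | −1/2 | 0 | 1.5 | P N P N P N |

*Table 1. The cases proved in this paper.*

**Theorem 1.1.** *For each row of Table 1 and all $\mu$ sufficiently close to $\bar\mu$, equation (1.1) has a real analytic solution $u$ of parity $\sigma$ such that $v=\mathcal Du$ satisfies $|v(x)|\le C4^{-|x|}$ and $\|v\|_\infty>V_0$. Moreover, $v$ has local extrema of modulus greater than $1/64$, of the kinds and in the order shown.*

As in [1], further extrema are not ruled out. The decay bound implies the bound $Cr^{-\kappa|x|}$ of [1], since $r^\kappa\le4$ in every row there. The rows with $\bar\mu<0$ follow from a more general statement.

**Theorem 1.2.** *Let $m=3$, and let $\mu$ be sufficiently close to $-1/4$ or to $-1/2$. There is an even function $v_*$ vanishing at infinity, with $\max v_*>1.4$ or $\max v_*>1.5$ respectively, that has the following property. For all signs $s_1,\dots,s_n$ and all $\varepsilon>0$, there are points $x_j$ with $x_{j+1}-x_j>1/\varepsilon$, and a real analytic solution $u$ of (1.1), such that $v=\mathcal Du$ is $O(4^{-|x|})$ and*
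$$\Big\|v-\sum_js_jv_*(\cdot-x_j)\Big\|_\infty<\varepsilon.$$
*If $s_{n+1-j}=s_j$ for all $j$, then $u$ can be chosen odd. If $s_{n+1-j}=-s_j$ for all $j$, then $u$ can be chosen even.*

The variational step below follows [2,4,5]. The first integral is of the kind studied by Bakker and Scheel [7]. The comparison in Section 5.4 is a standard use of total positivity [8], and Gaussian profiles appear in a different regime in [9]. Gluing along oscillating tails is classical for differential equations; see [10]. We have not found the amplitude estimates, the nondegeneracy proof or Theorem 1.2 in the literature.

### 1.1. What is not proved

This paper falls short of the full theorem of [1]. Each of the eleven missing rows asks for a positive local minimum or a negative local maximum of modulus greater than $1/64$.

For rows 8, 11, 13, 14, 16, 17, 18 and 21, Theorem 1.2 gives every assertion of [1] except the existence of those shallow extrema. Rows 2, 9 and 10 are not treated.

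Our bumps are far apart. So our multi-bump waves have the properties stated in [1] for the rows of Table 1, but they should not be identified with the waves plotted there.

## 2. Pulses and a first integral

Let $A$ be convolution with the indicator function $\chi$ of $[-\frac12,\frac12]$. Then $A^2$ is convolution with $\Lambda(x)=\max(1-|x|,0)$. A *pulse* is a nonzero continuous function $v$ that vanishes at infinity and satisfies
$$v=\Lambda*F,\qquad F=f(v).$$
Differentiation gives
$$v'(x)=\int_x^{x+1}F-\int_{x-1}^xF,\qquad v''=\mathcal D^2F.\tag{2.1}$$
By induction, all derivatives of a pulse are bounded.

**Proposition 2.1.** *Let $|\mu|\le4/5$. Every pulse $v$ is real analytic, is $O(4^{-|x|})$, and equals $\mathcal Du$ for a real analytic solution $u$ of (1.1). If $v$ is even, then $u$ can be chosen odd. If $v$ is odd and $m=3$, then $u$ can be chosen even.*

**Proof.** By (2.1), the curve $t\mapsto(v(j+t))_{j\in\mathbb Z}$ solves a polynomial differential equation in the Banach algebra $\ell^\infty$. Hence it is analytic.

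Choose $x_0$ such that $|F|\le\frac56|v|$ on $[x_0-1,\infty)$. Choose $C$ such that $h=|v|-C4^{-x}$ is nonpositive for $x\le x_0$. Since $\int\Lambda(x)4^xdx<\frac65$, we have $h\le\frac56\Lambda*h$ for $x>x_0$. Thus $h\le0$ everywhere. The left tail is treated in the same way.

Finally, $u(x)=\int_0^xAF$ satisfies $\mathcal Du=A^2F=v$ and $u''=\mathcal DF$, and it has the stated parity. ∎

Let $\Phi(v)=\int_0^vf$, and define
$$\mathcal I(G)=\iint_{s,t>0,\ s+t<1}G(-s)G(t)\,ds\,dt.$$

**Proposition 2.2.** *For every pulse and all real $x$ and $c$,*
$$\mathcal I\big(F(x+\cdot)-c\big)=\Phi(v(x))-cv(x)+\tfrac12c^2.\tag{2.2}$$

**Proof.** For $c=0$, the left side is the integral of $F(y)F(z)$ over $y<x<z<y+1$. By (2.1), its derivative is $F(x)v'(x)$. Both sides vanish at infinity, so they agree. The general case follows by expanding in $c$. ∎

This identity bounds the amplitude from below. Suppose that $|\mu|<1$, that $v(x_0)=V=\|v\|_\infty$, and that $m=3$ or $v\ge0$. Put $X=V^{m-1}+\mu-1$. From
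$$V\le\|F\|_\infty\le V\max(|\mu|,1+X)$$
we get $X\ge0$ and $|F|\le f(V)$. So the function $D=\big(f(V)-F(x_0+\cdot)\big)/V$ is nonnegative. By (2.2),
$$\int\Lambda D=X,\qquad X^2+\frac{2X-(m-1)(1-\mu)}{m+1}=2\,\mathcal I(D)\ge0.\tag{2.3}$$
In particular,
$$X\ge\tfrac13\big(\sqrt{4-3\mu}-1\big)\quad(m=2),\qquad X\ge\tfrac14\big(\sqrt{9-8\mu}-1\big)\quad(m=3).\tag{2.4}$$

## 3. Ground states

Norms without a subscript are $L^2$ norms. For $|\mu|<1$, the form $Q(W)=\|W\|^2-\mu\|AW\|^2$ is equivalent to $\|W\|^2$. Define
$$S=\sup\Big\{\int|AW|^{m+1}:\ W\in L^2\text{ even},\ Q(W)=1\Big\}.$$
The even part of $\chi(\cdot-x)$ has squared norm $\frac12(1+\Lambda(2x))$. So for even $W$,
$$(AW)(x)^2\le\tfrac12\big(1+\Lambda(2x)\big)\|W\|^2.\tag{3.1}$$

For $m=3$ we use $\Lambda$ as a trial function. It satisfies $\|\Lambda\|^2=\frac23$, $\|A\Lambda\|^2=\frac{11}{20}$ and $\int(A\Lambda)^4=\frac{379}{1680}$. Thus
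$$S^{-1}\le\tfrac{1680}{379}\big(\tfrac23-\tfrac{11}{20}\mu\big)^2.\tag{3.2}$$

**Proposition 3.1.** *If $0\le\mu<1$, then $S$ is attained at a nonnegative symmetric decreasing function. If $m=3$ and $-1<\mu<0$, then $S$ is attained.*

**Proof.** Take a maximizing sequence $W_n$ that converges weakly to $W$. Then $AW_n\to AW$ locally uniformly.

Let $\mu\ge0$. Riesz's inequality [11] gives $\|AW_n\|_p\le\|AW_n^*\|_p$ for the symmetric decreasing rearrangement $W_n^*$. So we may assume that $W_n=W_n^*$. Then $0\le AW_n\le C\min(1,|x|^{-1/2})$, and $AW_n$ converges in $L^{m+1}$. Since $Q(W)\le1$, the function $W$ is a maximizer.

Let $\mu=-a<0$. Put $q=Q(W)$ and $Z_n=W_n-W$, so that $Q(Z_n)\to1-q$. By (3.1) and $\|AZ_n\|\le\|Z_n\|$,
$$\int(AZ_n)^4\le\tfrac12\|Z_n\|^2\|AZ_n\|^2+o(1)\le\frac{Q(Z_n)^2}{2(1+a)^2}+o(1).$$
We also have $\int(AW_n)^4=\int(AW)^4+\int(AZ_n)^4+o(1)$. Hence
$$S\le Sq^2+\frac{(1-q)^2}{2(1+a)^2}.$$
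By (3.2), $S>\frac12(1+a)^{-2}$. This forces $q=1$, so the convergence is strong. ∎

A suitable multiple $W$ of such a maximizer solves
$$W=Af(AW).\tag{3.3}$$
Then $v=AW$ is an even pulse, and we call it a *ground state*. We choose its sign so that $V=\max v=\|v\|_\infty$. For $\mu\ge0$ it is symmetric decreasing. For $m=3$ we have $\int v^4=Q(W)=S^{-1}$.

The linearization of (3.3) is $I-T$, where $T=Af'(v)A$. Its kernel contains $W'$. We call a pulse *nondegenerate* if this kernel in $L^2$ is one-dimensional.

All quantitative information is collected in the next lemma, which is proved in Section 5.

**Lemma 3.2.**

*(a) For rows 1, 4 and 5, and $\mu$ close to $\bar\mu$, the ground states satisfy $V>V_0$.*

*(b) For rows 3, 6 and 7, and $\mu=\bar\mu$, the ground states are nondegenerate and satisfy $V>V_0$.*

## 4. Tails and multi-bump solutions

In this section $m=3$ and $\mu=-a$, with $0<a\le4/5$. We fix an even pulse $v$ and set
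$$I(d)=\int v(x)^3v(x+d)\,dx.$$

**Proposition 4.1.** *There are $\beta,\omega>0$ and a complex number $c\ne0$ such that $v=O(e^{-\beta|x|})$ and*
$$I(d)=e^{-\beta d}\big[\operatorname{Re}(ce^{-i\omega d})+o(1)\big],\qquad d\to\infty.$$

**Proof.** Write $\tilde h(z)=\int h(x)e^{zx}dx$ and $g=v^3$. The pulse equation gives $\tilde v=k\tilde g$, where
$$k(z)=\frac{\sinh^2\zeta}{P(\zeta)},\qquad P(\zeta)=\zeta^2+a\sinh^2\zeta,\qquad\zeta=\frac z2=\xi+it.$$

The poles of $k$ are not real. They are simple, because $P=P'=0$ and $\zeta\neq0$ would imply $\zeta^2=1+a$. Put $\varrho(t)=t^2-a\sin^2t$. Comparing the moduli of the two terms of $P$ gives
$$|P(\zeta)|\ge\big|\varrho(t)-(a\sinh^2\xi-\xi^2)\big|,\qquad|\varrho(t)-\varrho(t')|\ge(1-a)|t^2-t'^2|.\tag{4.1}$$
So each vertical line carries at most one conjugate pair of poles. Also, $k=O(|z|^{-2})$ at infinity in each vertical strip.

Let $\beta$ be the supremum of all $b$ such that $v=O(e^{-b|x|})$. Then $\beta\ge\log4$. We claim that $\beta<\infty$. Assume the contrary.

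For large $n$, put $t_n=(n+\frac12)\pi$ and define $\xi_n>0$ by $a\sinh^2\xi_n-\xi_n^2=\varrho(t_n)$. Then $\xi_n=\log n+O(1)$ and $\xi_{n+1}-\xi_n\to0$. Consider the line $\xi=\xi_n$. Where $\big||t|-t_n\big|\le\pi/4$, we have $\operatorname{Re}\sinh^2\zeta<0$ and thus $\operatorname{Re}P\le-1$. Elsewhere, (4.1) gives $|P|\ge(1-a)|t^2-t_n^2|$. Consequently, the integral of $|k|$ over the line $\operatorname{Re}z=b=2\xi_n$ is at most $e^{2b}$.

Let $\psi(b)=\log\sup_x|v(x)|e^{b|x|}$. Laplace inversion along these lines yields $\psi(b)\le2b+3\psi(b/3+1)$ for $b=2\xi_n$. By monotonicity,
$$\psi(b)\le3b+3\psi(b/3+2)$$
for all large $b$. Iteration gives $\psi(b)=O(b\log b)$. So $s(x)=\sup_{y\ge x}|v(y)|$ satisfies $s(x)\le\exp(-e^{\gamma x})$ for some $\gamma>0$ and all large $x$.

On the other hand, $F(x-1)=v''(x)+2F(x)-F(x+1)$, and $F\sim-av$ at infinity. All derivatives of $v$ are bounded. The Landau–Kolmogorov inequality $\|h''\|_\infty\le C_n\|h\|_\infty^{1-2/n}\|h^{(n)}\|_\infty^{2/n}$ on half-lines therefore gives
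$$s(x-1)\le C_\theta\,s(x)^\theta$$
for every $\theta\in(0,1)$ and large $x$. By analyticity, $s>0$. Hence $-\log s(x)=O(\theta^{-x})$, which is a contradiction for $\theta>e^{-\gamma}$. This proves the claim.

Now $\tilde g$ is holomorphic for $|\operatorname{Re}z|<3\beta$, and it is bounded in smaller strips. Move the inversion contour for $\tilde v=k\tilde g$ slightly past $\operatorname{Re}z=\beta$. By the definition of $\beta$, it must cross a pole $\lambda=\beta+i\omega$ of $k$ with $\omega>0$ and $\tilde g(\lambda)\ne0$. This pole and its conjugate are simple, so $v=O(e^{-\beta|x|})$. The same contour shift for $\tilde I=k\tilde g^2$ gives the formula for $I$. ∎

**Proposition 4.2.** *If $v$ is nondegenerate, then the approximation and parity statements of Theorem 1.2 hold with $v_*=v$.*

**Proof.** The solutions of (3.3) are the critical points of
$$J(W)=\tfrac12Q(W)-\tfrac14\int(AW)^4.$$
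Let $W=Af(v)$. Denote by $W_j$ and $v_j$ the translates of $W$ and $v$ by $x_j$, and put $Z=\sum s_jW_j$. We take gaps $x_{j+1}-x_j=d+t_j$. Here $d$ is a large multiple of $2\pi/\omega$, and the $t_j$ range over a fixed bounded set.

For $i\neq j$, Proposition 4.1 gives $\|v_i^2v_j\|=O(e^{-\beta d})$ and $\int v_i^2v_j^2=O(de^{-2\beta d})$. The bilinear form of $Q$ satisfies $Q(W_i,W_j)=I(x_j-x_i)$. Expanding the powers of $AZ$, we find
$$\|\nabla J(Z)\|=O(e^{-\beta d}),\qquad J(Z)=nJ(W)-\sum_{j<n}s_js_{j+1}I(d+t_j)+O(de^{-2\beta d}).\tag{4.2}$$

Let $\Pi$ be the orthogonal projection onto the complement of $W_1',\dots,W_n'$. We claim that the self-adjoint operator $\Pi J''(Z)\Pi$ has a uniformly bounded inverse on this complement for large $d$.

Otherwise there are unit vectors $h=\Pi h$ with $\Pi J''(Z)h\to0$ along a sequence $d\to\infty$. Since $J''(Z)W_j'\to0$, we have $J''(Z)h\to0$. Every weak limit of $h(\cdot+x_j)$ then lies in $\ker(I-T)$ and is orthogonal to $W'$, so it vanishes. It follows that $(AZ)^2Ah\to0$ in $L^2$. Hence $(I+aA^2)h\to0$, which is impossible.

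By the contraction mapping principle, there is a unique small $\varphi=\Pi\varphi$ such that $\Pi\nabla J(Z+\varphi)=0$. It depends smoothly on the $x_j$, and $\|\varphi\|=O(e^{-\beta d})$.

Write $\nabla J(Z+\varphi)=\sum c_jW_j'$ and $\mathcal J(x_1,\dots,x_n)=J(Z+\varphi)$. Differentiating $\langle W_j',\varphi\rangle=0$ shows that $\langle W_j',\partial_i\varphi\rangle=o(1)$. Thus
$$\partial_i\mathcal J=-s_ic_i\|W'\|^2+o\big(\max_j|c_j|\big).$$
So every critical point of $\mathcal J$ gives a solution $Z+\varphi$ of (3.3).

The function $\mathcal J$ depends only on the gaps, and $\mathcal J=J(Z)+O(e^{-2\beta d})$. By (4.2),
$$e^{\beta d}\big(\mathcal J-nJ(W)\big)\longrightarrow-\sum_{j<n}s_js_{j+1}e^{-\beta t_j}\operatorname{Re}(ce^{-i\omega t_j})$$
uniformly on bounded sets. Each term on the right, with its sign, has a strict local minimum. Therefore $\mathcal J$ has a local minimum for all large $d$. The resulting pulse $A(Z+\varphi)$ differs from $\sum s_jv_j$ by at most $\|\varphi\|$ in the sup-norm. Proposition 2.1 provides $u$.

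Suppose now that the signs are symmetric or antisymmetric. By the uniqueness of $\varphi$, the function $\mathcal J$ is invariant under the involution $x_j\mapsto-x_{n+1-j}$. We minimize locally on the fixed subspace of this involution. The minimizer is a critical point of $\mathcal J$, and $Z+\varphi$ is even or odd, respectively. ∎

**Proof of Theorems 1.1 and 1.2.** Rows 1, 4 and 5 follow from Lemma 3.2(a) and Proposition 2.1.

In the cases of Lemma 3.2(b), the operator $I-T$ is a compact perturbation of $I-\mu A^2$. So it is Fredholm of index zero, and it is invertible on even functions. The implicit function theorem continues $W$ to an even solution of (3.3) for all $\mu$ near $\bar\mu$. The inequality $\max v>V_0$ persists. Nondegeneracy persists too, since the dimension of the kernel is upper semicontinuous.

This proves rows 3, 6 and 7, and Proposition 4.2 now yields Theorem 1.2. For the remaining rows, apply Theorem 1.2 with $s_j=1$ for each P and $s_j=-1$ for each N. If $\varepsilon$ is small, then $s_jv$ has a local maximum larger than $V_0$ within a bounded distance of $x_j$. ∎

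## 5. Estimates

This section proves Lemma 3.2. On even and odd functions, convolution with $\Lambda$ acts through the nonnegative kernels
$$K_\pm(x,y)=\Lambda(x-y)\pm\Lambda(x+y),\qquad x,y>0.$$

### 5.1. Amplitudes for μ > 0

The bounds (2.4) give $V>1.01$ in row 1 and $V>0.65$ in row 5.

In row 4, assume that $V\le0.9$. For $\mu$ close to $1/2$, (2.4) gives $0.309<X<0.3101$ and $V^2>0.805$. Let $d=\int_0^{1/2}D$. Since $d^2\le\mathcal I(D)$, (2.3) yields $d<0.025$. Hence
$$V^{-1}\int_0^{1/2}F=\tfrac12(1+X)-d>0.625.$$

For $y\le\frac12\le x\le1$ we have $K_+(x,y)\ge2(1-x)$. So on $[\frac12,1]$,
$$v/V\ge1.25(1-x),\qquad F/V\ge0.62(1-x)+1.57(1-x)^3.$$
It follows that
$$\frac X2=\int_0^1(1-x)D\le d+\frac{1+X}8-\frac{0.62}{24}-\frac{1.57}{160}<0.154.$$
This contradicts $X>0.309$, and part (a) is proved.

### 5.2. The shape of a ground state

From now on $m=3$ and $\mu=-a$, with $a\in\{0,\frac14,\frac12\}$. Put
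$$N=\int v^4,\qquad M=\|W\|^2=N-a\|v\|^2.$$
We use the constants in Table 2.

| $a$ | $N_+$ | $M_+$ | $V_-^2$ | $\eta$ | $V_0$ |
|---|---|---|---|---|---|
| 0 | 1.971 | 1.971 | 1.5 | 0 | 1.3 |
| 1/4 | 2.867 | 2.591 | 1.829 | 0.036 | 1.4 |
| 1/2 | 3.931 | 3.344 | 2.151 | 0.093 | 1.5 |

*Table 2. Constants for the ground states.*

By (3.2), $N\le N_+$. By (2.4), $V\ge V_-$. By (3.1), $V^2\le M$, and so $\|v\|^2\ge N/M$. Hence $M^2\le NM-aN$, which gives $M\le M_+$.

The minimum of $f$ on $[0,\infty)$ is $-\epsilon$, where $\epsilon=2(a/3)^{3/2}\le\eta V_-$. We claim that $F\ge-\epsilon$. Otherwise $\min F=f(-c)$, where $-c=\min v<0$. Since $\min v\ge\min F$, this implies $c^2\ge1+a$. The Cauchy–Schwarz inequality gives $(V+c)^2\le2M$. But $(V_-+\sqrt{1+a})^2>2M_+$ in all three cases, so the claim holds.

Let $x_0\ge0$ be a point where $v=V$. By (2.1) and $-\eta V\le F\le f(V)$,
$$v(x)\ge V\big(1-\Gamma(x-x_0)^2\big),\qquad\Gamma=V^2-a+\eta\le V^2.\tag{5.1}$$

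Next we show that $x_0=0$. Put $z=V^2/M_+$, so that $0.64\le z\le1$. By (3.1), $x_0\le1-z$. Thus
$$\Gamma x_0^2\le M_+z(1-z)^2<0.3.$$
If $x_0>0$, then $v$ is positive on $[0,x_0]$, with mean at least $0.9V$. The equation $v'(x_0)=0$, evenness and Jensen's inequality give
$$\int_{1-x_0}^{1+x_0}F=\int_{-x_0}^{x_0}F\ge2x_0f(0.9V).$$
So $v(y)\ge0.9V$ at some point $y>\frac12$. This contradicts (3.1), because $0.81z>\frac12$.

### 5.3. Amplitudes for μ < 0

Let $a=\frac14$ or $a=\frac12$, and assume that $V\le V_0$. The even function $G=F/V+\eta$ satisfies $0\le G\le\Gamma$. By the pulse equation and (2.2),
$$2\int_0^1(1-s)G=1+\eta,\qquad\mathcal I(G)=\frac{V^2}4-\frac a2+\eta+\frac{\eta^2}2.\tag{5.2}$$

On $[0,\frac12]$, the bound (5.1) gives
$$G\ge G_0:=V_-^2w^3-aw+\eta,\qquad w(s)=1-(V_0^2-a+\eta)s^2.$$
The polynomial $G_0$ decreases on this interval, and its integral exceeds $0.52$. Its minimum $\gamma=G_0(\frac12)$ exceeds $0.22$ if $a=\frac14$, and $0.16$ if $a=\frac12$. In particular, $R(t)=\int_0^tG$ satisfies $R(t)\ge t$ for $t\le\frac12$.

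Using this, the first identity in (5.2), and $R^2\ge\frac43R-\frac49$, we obtain
$$\begin{aligned}\mathcal I(G)&=R(\tfrac12)^2+2\int_{1/2}^1G(s)R(1-s)\,ds\\&\ge\frac59+\eta+2\int_0^{1/2}\Big(s-\frac13\Big)G\,ds\ \ge\ \frac59+\eta-\frac\Gamma9+\frac\gamma{36}.\end{aligned}$$
By the second identity in (5.2), this means
$$13V^2\ge20+22a-4\eta-18\eta^2+\gamma.$$
The right side exceeds $25.55$ and $30.6$ in the two cases, whereas $13V_0^2$ equals $25.48$ and $29.25$. So $V>V_0$.

### 5.4. The amplitude for μ = 0

Here $v$ is symmetric decreasing, and it is positive by analyticity. We first prove that
$$v(x)^3\le V^3e^{-5x^2}.\tag{5.3}$$

Let $p_\alpha(y)=1-\alpha y(1-y)$. If $\varphi=\Lambda*g$, then
$$-3\varphi'-2\alpha x\varphi=\Lambda*(-g'-2\alpha xg)+2\int_0^1p_\alpha(y)\big[g(x-y)-g(x+y)\big]dy.\tag{5.4}$$
This follows from $3\varphi'=\Lambda*g'+2\Lambda'*g$ and $x\varphi=\Lambda*(xg)+(x\Lambda)*g$. Put $h_\alpha=-3v'-2\alpha xv$. To get (5.3), it suffices to show that $h_5\ge0$ on $(0,\infty)$.

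*Step 1: $h_4\ge0$.* Apply (5.4) to $g=v^3$. Since $p_4=(1-2y)^2\ge0$, we get $h_4\ge K_-(v^2h_4)$ on $(0,\infty)$. So the negative part $h^-$ of $h_4$ satisfies $h^-\le K_-(v^2h^-)$. Multiply by $\psi=-3v^2v'$ and integrate. Since $K_-\psi=-v'$, the result is $\int\psi h^-\le\frac13\int\psi h^-$. As $\psi>0$ almost everywhere, $h^-=0$.

*Step 2: if $h_\alpha\ge0$ and $4\le\alpha\le5$, then $h_{\alpha'}\ge0$ for some $\alpha'>\alpha$.* On the support of $K_+$, the function $\partial_x\log K_+(x,y)$ takes the following values.

| | $x+y<1$ | $x+y>1$ |
|---|---|---|
| $y<x$ | $-1/(1-x)$ | $-1/(1-x+y)$ |
| $y>x$ | $0$ | $1/(1+x-y)$ |

So it is nondecreasing in $y$. For even positive $g$, the logarithmic derivative of $\Lambda*g$ at $x$ is the mean of this function with weight $K_+(x,y)g(y)\,dy$. Multiplying the weight by a nonincreasing function cannot raise the mean. By assumption, $v^3e^{\alpha y^2}$ is nonincreasing. Therefore
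$$v'/v\le\varphi'/\varphi\quad\text{on }(0,\infty),\qquad\varphi=\Lambda*e^{-\alpha x^2}.$$

With $\xi=2\alpha x$, the identity (5.4) for the Gaussian reads
$$\frac{-3\varphi'-2\alpha x\varphi}{x\varphi}=\frac{4\alpha\,\Sigma_\alpha(\xi)}{\xi\int_0^1(1-y)e^{-\alpha y^2}\cosh(\xi y)\,dy},\qquad\Sigma_\alpha(\xi)=\int_0^1p_\alpha(y)e^{-\alpha y^2}\sinh(\xi y)\,dy.$$
For $\alpha\le5$,
$$\partial_\alpha\big(p_\alpha e^{-\alpha y^2}\big)=-y\big(1-\alpha y^2(1-y)\big)e^{-\alpha y^2}\le0.$$
Hence $\Sigma_\alpha\ge\Sigma_5$. The Appendix shows that $\Sigma_5(\xi)\ge6\cdot10^{-5}\xi$. The quotient above tends to $4\alpha$ as $\xi\to\infty$, so its infimum is positive. This completes Step 2.

The set of $\alpha$ with $h_\alpha\ge0$ is a closed interval, so it contains $5$. This proves (5.3).

Now let $G=(v/V)^3$ and $H=e^{-5x^2}$. The pulse equation and (2.2) at $x=0$ give
$$V^{-2}=\int\Lambda G=4\,\mathcal I(G).$$
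Since $0\le G\le H\le1$, we have $\mathcal I(H)-\mathcal I(G)\le\int\Lambda(H-G)$. With the values from the Appendix,
$$3V^{-2}\le4\int\Lambda H-4\,\mathcal I(H)<4(0.59278)-0.59686<\frac3{1.69}.$$
Thus $V>1.3$.

### 5.5. Nondegeneracy

Define
$$U=\max(3v^2-a,0),\qquad t=\int U,\qquad\delta=\int U(x)\Lambda(2x)\,dx,\qquad y=\|v\|^2/N.$$
The operator $AUA$ is nonnegative and dominates $T$. By the norm computation preceding (3.1), its trace is $\frac12(t+\delta)$ on even functions and $\frac12(t-\delta)$ on odd functions.

If the odd kernel of $I-T$ has dimension at least two, then $\frac12(t-\delta)\ge2$.

Suppose instead that the kernel contains an even unit vector $h$. The Rayleigh quotient of $T$ at $W$ is $(3-ay)/(1-ay)>1$. Removing the $h$-component from $W$ preserves $\langle W,(T-I)W\rangle$ and does not increase the norm, so it does not lower the quotient. The even trace is then at least $1+(3-ay)/(1-ay)$.

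Therefore it suffices to show that
$$t-\delta<4,\qquad t+\delta<8+\frac{4ay}{1-ay}.\tag{5.5}$$

*The bound on $y$.* The symbol of $A^2$ satisfies $(\sin\frac k2)^2/(\frac k2)^2\le(1+k^2/12)^{-1}$. So $M\ge\|v\|^2+\frac1{12}\|v'\|^2$. Combined with Sz.-Nagy's inequality $\int v^4\le3^{-1/2}\|v\|^3\|v'\|$ from [12], this gives
$$(1+a)y+\frac1{4N_+^2y^3}\le1.$$
The left side is convex in $y$. At the value $y_+$ in Table 3 it is increasing and exceeds $1$. Hence $y<y_+$.

*The bound on $t$.* We have $\min(3v^2,a)\ge a(2yv^2-y^2v^4)$ pointwise. Integration yields
$$t\le N_+(3y-ay^2)\le t_+.$$

*The bounds on $\delta$.* For $|x|\le\frac12$, (5.1) gives $v\ge V(1-\Gamma/4)$. This expression is concave in $V$, and it exceeds $0.48$ at both $V=V_0$ and $V=\sqrt{M_+}$. Thus $3v^2>a$ for these $x$, and
$$\delta=3\int v^2\Lambda(2x)\,dx-\frac a2.$$
Jensen's inequality with (5.1), and the Cauchy–Schwarz inequality, give
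$$\frac32V^2\Big(1-\frac\Gamma{24}\Big)^2-\frac a2\ \le\ \delta\ \le\ \sqrt{3N_+}-\frac a2.$$
The left side increases with $V$ in the relevant range, and $V>V_0$. So $\delta_-\le\delta\le\delta_+$, with the values in Table 3.

| $a$ | $y_+$ | $t_+$ | $\delta_-$ | $\delta_+$ | $8+4ay_+/(1-ay_+)$ |
|---|---|---|---|---|---|
| 0 | 0.92 | 5.44 | 2.19 | 2.44 | $8$ |
| 1/4 | 0.75 | 6.05 | 2.40 | 2.81 | $>8.92$ |
| 1/2 | 0.625 | 6.603 | 2.626 | 3.185 | $>9.81$ |

*Table 3. Constants for the trace estimate.*

In each row $t_+-\delta_-<4$, which is the first inequality in (5.5). The function $N_+(3y-ay^2)-4ay/(1-ay)$ increases on $[0,y_+]$. So the second inequality needs to be checked only at $y=y_+$, and there $t_++\delta_+$ is smaller than the last column.

This completes the proof of Lemma 3.2. ∎

## 6. Appendix

The integrals $I_n=\int_0^1y^ne^{-5y^2}dy$ are determined by
$$I_0=\tfrac12\sqrt{\pi/5}\,\operatorname{erf}\sqrt5\approx0.39571231,\qquad10I_1=1-e^{-5},\qquad10I_{n+1}=nI_{n-1}-e^{-5}.$$
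For $H=e^{-5x^2}$ we get
$$\int\Lambda H=2(I_0-I_1)\approx0.592772,\qquad4\,\mathcal I(H)=\frac\pi5\Big(\operatorname{erf}\sqrt{5/2}\Big)^2\approx0.596870.$$
The second formula is obtained by rotating the square $|s|+|t|<1$.

Next, $\Sigma_5(\xi)=\sum_jb_j\xi^{2j+1}/(2j+1)!$, where
$$b_j=\int_0^1y^{2j+1}p_5(y)e^{-5y^2}dy=(j+2)I_{2j+1}-(j+\tfrac12)I_{2j}.$$
With errors less than $0.1$, the first four values of $10^6b_j$ are
$$796.3,\qquad-771.8,\qquad522.5,\qquad755.6.$$

Let $y_1<y_2$ be the roots of $p_5$, and note that $y_1<0.28$. For $j\ge2$ we have $y^{2j-4}p_5\ge y_2^{2j-4}p_5$ on $[y_1,1]$, and $0\le p_5\le1$ on $[0,y_1]$. Hence
$$b_j\ge y_2^{2j-4}\big(b_2-y_1^6/6\big)>0.$$
With $z=\xi^2$, it follows that
$$10^6\,\Sigma_5(\xi)/\xi\ \ge\ 796-129z+4.3z^2+0.149z^3.$$
This polynomial is convex for $z\ge0$. Its tangent at $z=10$ is $85+1.7(z-10)$, which is at least $68$ for $z\ge0$. This is the bound used in Section 5.4.
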